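\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Threshold solutions for the Zakharov system]{Threshold solutions and a uniform one-pass theorem for the radial 3d Zakharov system}
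\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial finite-energy solutions of the three-dimensional Zakharov system with ion sound speed $\alpha>0$. Guo, Nakanishi, and Wang described the dynamics below the ground state. Guo and Nakanishi recently treated an energy window above the ground state, whose width depends on $\alpha$.

For every $\alpha$, we classify the solutions lying exactly at the ground state threshold. Up to symmetries, all but three of them either scatter in both time directions or blow up in finite time in both directions. The exceptions are the standing wave and two solutions $\bQ^\pm$ that converge to it exponentially. We also prove a scattering/blowup/trapping trichotomy above the threshold in a window that does not depend on $\alpha\in(0,\infty)$. This gives the lower bound anticipated by Guo and Nakanishi in the subsonic limit, and it covers the limit $\alpha\to0$ as well.
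\end{abstract}

\maketitle

\section{Introduction}

We study the Zakharov system in three space dimensions, written in the Hamiltonian form
\begin{equation}\label{Z}
\begin{cases}
i\partial_tu+\Delta u+nu=0,\\
\partial_tn=\alpha\Delta\phi,\\
\partial_t\phi=\alpha(n-|u|^2),
\end{cases}
\end{equation}
where $u$ is complex-valued, $n$ and $\phi$ are real-valued, and $\alpha>0$. The unknown $\bu=(u,n,\phi)$ takes values in the radial energy space
\[
\cH=(H^1\times L^2\times\dot H^1)_{\rm rad}(\R^3),\qquad
\|\bu\|_\cH^2=\|u\|_{H^1}^2+\|n\|_2^2+\|\nabla\phi\|_2^2 .
\]
The flow conserves the mass and the energy,
\[
M(\bu)=\tfrac12\int|u|^2\,dx,\qquad
E(\bu)=\int\tfrac12|\nabla u|^2-\tfrac12n|u|^2+\tfrac14n^2+\tfrac14|\nabla\phi|^2\,dx .
\]

Zakharov \cite{Zak} introduced \eqref{Z} to describe Langmuir waves in a plasma. The parameter $\alpha$ is the ion sound speed. In the subsonic limit $\alpha\to\infty$ one has $n=|u|^2$, and \eqref{Z} reduces to the focusing cubic nonlinear Schr\"odinger equation (NLS).

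Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and set $\bQ=(Q,Q^2,0)$. We let phases act on the first component only: $e^{i\theta}\bu=(e^{i\theta}u,n,\phi)$. Then $e^{it}\bQ$ is a standing wave of \eqref{Z} for every $\alpha$.

Building on the small data theory of \cite{GN14}, Guo, Nakanishi, and Wang \cite{GNW} proved that a radial solution with $M(\bu)E(\bu)<M(\bQ)E(\bQ)$ either scatters or is unbounded in $\cH$. Here $\bu$ \emph{scatters} as $t\to\pm\infty$ if $\bU(-t)\bu(t)$ converges in $\cH$, where $\bU(t)$ is the free Schr\"odinger--wave group. As in Merle's work \cite{Merle}, the second alternative allows blowup in infinite time. Liu \cite{Liu} has recently shown that radial solutions of negative energy blow up in finite time, and Yin \cite{Yin} has constructed asymptotically self-similar blowup solutions.

Guo and Nakanishi \cite{GN26} have now gone above the threshold, extending the theory of Nakanishi and Schlag \cite{NS} for the cubic NLS. For each $\alpha$ they find an energy window, of size governed by a number $\epsilon(\alpha)>0$, in which the data split into nine sets according to whether the solution scatters, grows up, or is trapped by the ground state in each time direction. They point out that one may expect $\epsilon(\alpha)$ to stay bounded below as $\alpha\to\infty$.

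This paper addresses two questions: what are all the solutions exactly at the threshold, and can the window above it be chosen independently of $\alpha$? The rescaling
\begin{equation}\label{scaling}
(u,n,\phi)(t,x)\mapsto(\lambda u,\lambda^2n,\lambda\phi)(\lambda^2t,\lambda x)
\end{equation}
preserves the product $ME$ and replaces $\alpha$ by $\lambda\alpha$. Since we treat all values of $\alpha$, there is no loss in assuming $M(\bu)=M(\bQ)$ whenever $u\neq0$.

Classification results at the threshold go back to Duyckaerts and Merle, who treated the energy-critical Schr\"odinger and wave equations \cite{DM,DMw}. The cubic NLS in three dimensions was settled by Duyckaerts and Roudenko \cite{DR}; see \cite{CFR} for general intercritical powers and \cite{CM} for an inhomogeneous nonlinearity. We are not aware of such a classification for \eqref{Z} in three dimensions.

We begin with the exceptional solutions.

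\begin{theorem}[Special solutions]\label{T:special}
For each $\alpha>0$ there are a number $e_0\sim\min\{1,\alpha\}$ and radial solutions $\bQ^\pm=(u^\pm,n^\pm,\phi^\pm)$ of \eqref{Z}, with the same mass and energy as $\bQ$, such that
\[
\|\bQ^\pm(t)-e^{it}\bQ\|_\cH\lesssim_\alpha e^{-e_0t}\qquad\text{for all }t\ge0 .
\]
Moreover:
\begin{itemize}
\item $\|\nabla u^-(t)\|_2<\|\nabla Q\|_2$, and $\bQ^-$ is global and scatters as $t\to-\infty$;
\item $\|\nabla u^+(t)\|_2>\|\nabla Q\|_2$, and $\bQ^+$ blows up at a finite negative time.
\end{itemize}
\end{theorem}

These solutions and the standing wave account for all of the new behavior at the threshold.

\begin{theorem}[Classification at the threshold]\label{T:class}
Let $\alpha>0$, and let $\bu$ be the maximal solution of \eqref{Z} with data $\bu_0\in\cH$ such that $M(\bu_0)=M(\bQ)$ and $E(\bu_0)=E(\bQ)$.
\begin{itemize}
\item[i)] If $\|\nabla u_0\|_2<\|\nabla Q\|_2$, then $\bu$ is global. It scatters in both time directions unless $\bu=\bQ^-$ up to symmetries.
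\item[ii)] If $\|\nabla u_0\|_2=\|\nabla Q\|_2$, then $\bu=e^{it}\bQ$ up to symmetries.
\item[iii)] If $\|\nabla u_0\|_2>\|\nabla Q\|_2$, then $\bu$ blows up in finite time in both directions unless $\bu=\bQ^+$ up to symmetries.
\end{itemize}
\end{theorem}

\begin{remark}
The symmetries in question are phase rotation, time translation, and the time reversal $\bu(t)\mapsto(\bar u,n,-\phi)(-t)$.
\end{remark}

To state the result above the threshold, define for $\eps\ge0$
\[
\cA_\eps=\{\bu\in\cH:\ M(\bu)=M(\bQ),\ E(\bu)\le E(\bQ)+\eps^2\},\qquad
d(\bu)=\min_{\theta\in\R}\|\bu-e^{i\theta}\bQ\|_\cH .
\]

\begin{theorem}[Uniform trichotomy]\label{T:uniform}
There are absolute constants $\eps_0,C>0$ with the following property. Let $\alpha>0$ and $0\le\eps\le\eps_0$. Forward in time, the solution of \eqref{Z} with data in $\cA_\eps$ does exactly one of the following:
\begin{itemize}
\item[i)] it is global and scatters;
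\item[ii)] it blows up in finite time;
\item[iii)] it is global and $\limsup_{t\to\infty}d(\bu(t))\le C\eps$.
\end{itemize}
The same holds backward in time.
\end{theorem}

\begin{remark}
By \eqref{scaling}, the uniformity in $\alpha$ also has a meaning for a single equation. For fixed $\alpha$, Theorem~\ref{T:uniform} covers the whole region $ME\le M(\bQ)(E(\bQ)+\eps_0^2)$, at all positive masses, with $\bQ$ and $d$ rescaled in iii). We do not address non-radial data, nor the finer asymptotics of trapped solutions when $\eps>0$.
\end{remark}

The uniform estimates also identify the subsonic limit of the special solutions.

\begin{corollary}\label{C:limit}
Let $\alpha_k\to\infty$ and fix a sign $\pm$. After phase rotations and time translations, and along a subsequence, the corresponding solutions $\bQ^\pm$ converge in $L^\infty([0,\infty);\cH)$ to $(u,|u|^2,0)$, where $u$ is, up to symmetries, the special solution $Q^\pm$ of the cubic NLS constructed in \cite{DR}.
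\end{corollary}

The proofs have three steps.

The first step is a one-pass theorem with constants independent of $\alpha$ (Section~\ref{S:virial}): a solution in $\cA_\eps$ that is close to the ground state at two times is close to it in between. This type of statement was introduced by Nakanishi and Schlag, whose proof in \cite{NS} follows the ejection along the unstable eigenfunction. For \eqref{Z} that eigenfunction depends on $\alpha$, and its eigenvalue tends to zero with $\alpha$. We make no use of it in this step. Instead, we extend the virial and modulation argument of \cite{DM,DR} to energies above the threshold. The necessary coercivity and modulation estimates are in Sections~\ref{S:spectral} and~\ref{S:modulation}.

The second step determines the fate of each solution. One that stays away from the ground state scatters or blows up in finite time (Section~\ref{S:away}). At the threshold, every other solution converges exponentially to the standing wave (Section~\ref{S:trapped}).

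In the third step (Section~\ref{S:special}), we show that exactly two nontrivial orbits converge exponentially, up to symmetries. The theorems and the corollary are deduced in Section~\ref{S:main}.

The main difference from NLS is the wave momentum in the virial functional. It carries a factor $\alpha^{-1}$, so the virial estimate loses a factor $\kappa^{-1}$, where $\kappa=\min\{1,\alpha\}$. We recover this loss by observing that, under the mass and energy constraints, \emph{each} of the quantities
\[
\int Q^2(|u|^2-Q^2)\,dx\qquad\text{and}\qquad\int Q^2(n-Q^2)\,dx
\]
measures the distance to the ground state. The first varies at rate $O(1)$ and the second at rate $O(\alpha)$, and we follow whichever is slower. We also need localization errors that do not depend on $\alpha$. We therefore localize the virial identity of \cite{GNW} in the variables $ru$, $rn$, $r\phi$, where the errors can be estimated at a fixed time, without using the wave equation.

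\section{Preliminaries}\label{S:prelim}

We write $(\cdot,\cdot)$ for the real $L^2(\R^3)$ inner product and $\|\cdot\|_p$ for the $L^p(\R^3)$ norm. All functions are radial, $r=|x|$, and $\kappa=\min\{1,\alpha\}$. Constants, including those implicit in $\lesssim$, $\sim$, and $O(\cdot)$, are independent of $\alpha$ unless we say otherwise.

\subsection{The ground state}

Set $q=\|Q\|_2^2$ and $J=E+M$. The Pohozaev identities give
\[
\|\nabla Q\|_2^2=3q,\qquad\|Q\|_4^4=4q,\qquad E(\bQ)=M(\bQ)=\tfrac q2 .
\]
We use the sharp Gagliardo--Nirenberg inequality \cite{W83,Kwong},
\begin{equation}\label{GN}
\|f\|_4^4\le4q\,\frac{\|f\|_2}{\|Q\|_2}\,\frac{\|\nabla f\|_2^3}{\|\nabla Q\|_2^3},
\end{equation}
whose radial optimizers are the functions $cQ(\lambda\,\cdot)$. Define
\[
X=\frac{\|\nabla u\|_2}{\|\nabla Q\|_2},\qquad Z=\frac{\|n\|_2}{\|Q^2\|_2},\qquad W=\|n\|_2^2+\|\nabla\phi\|_2^2 .
\]
If $\|u\|_2\le\|Q\|_2$, then \eqref{GN} and the inequality $4X^{3/2}Z^{1/2}\le3X^2+Z^2$ yield
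\begin{equation}\label{coupling}
2(n,|u|^2)\le2\|n\|_2\|u\|_4^2\le8qZX^{3/2}\le\sqrt Z\,\bigl(2\|\nabla u\|_2^2+\tfrac12\|n\|_2^2\bigr).
\end{equation}
In particular,
\begin{equation}\label{Elower}
E(\bu)\ge q\,G(X,Z)+\tfrac14\|\nabla\phi\|_2^2,\qquad G(X,Z)=\tfrac32X^2+Z^2-2ZX^{3/2}.
\end{equation}
It follows that on $\cA_1$,
\begin{equation}\label{apriori}
X\lesssim1+Z^2,\qquad\text{and}\qquad\|\bu\|_\cH\lesssim1\ \text{ if }Z\le1 .
\end{equation}
We will distinguish the two sides of the ground state by the sign of $Z-1$, much as in the four-dimensional problem \cite{GN4}.

\begin{lemma}\label{L:var}
\begin{itemize}
\item[(a)] For each $\delta>0$ there are $\eps,\eta>0$ such that $|Z-1|\ge\eta$ whenever $\bu\in\cA_\eps$ and $d(\bu)\ge\delta$.
\item[(b)] If $\bu\in\cA_0$, then either $(X-1)(Z-1)>0$ or $d(\bu)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $G(\cdot,1)$ attains its minimum $\frac12$ only at $X=1$.

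(a) Suppose $M(\bu_k)=M(\bQ)$, $\limsup E(\bu_k)\le\frac q2$, and $Z_k\to1$. By \eqref{Elower} and \eqref{apriori}, we have $X_k\to1$, $\|\nabla\phi_k\|_2\to0$, and $E(\bu_k)\to\frac q2$. Hence $(n_k,|u_k|^2)\to4q$. By \eqref{coupling}, $\|u_k\|_4^4\to4q$, and so $\|n_k-|u_k|^2\|_2\to0$. Along a subsequence, $u_k$ converges weakly in $H^1$ and, by radial symmetry, strongly in $L^4$. By \eqref{GN}, the limit is an optimizer with the same $L^2$ and $\dot H^1$ norms as $Q$. Thus $u_k\to e^{i\theta}Q$ in $H^1$, and $d(\bu_k)\to0$ along the subsequence.

(b) If $(X-1)(Z-1)\le0$, then $1$ lies between $X^{3/2}$ and $Z$, so
\[
G(X,Z)-G(X,1)=(Z-X^{3/2})^2-(1-X^{3/2})^2\ge0 .
\]
Since $G(X,Z)\le\frac12$, we get $X=1$ and then $Z=1$. Part (a) gives $d(\bu)=0$.
\end{proof}

\subsection{Well-posedness and scattering}

The map $\bu\mapsto(\bar u,n+i|\nabla|\phi)$ identifies $\cH$ with the radial subspace of $H^1\times L^2$, and \eqref{Z} with the first-order system of \cite{GNW}. We use the following facts from the local theory \cite{BC,GTV,San}. For fixed $\alpha$, \eqref{Z} is locally well-posed in $\cH$, with an existence time depending only on the norm of the data. Higher Sobolev regularity persists. The data-to-solution map is obtained by contraction and is real-analytic. We write $(T_-,T_+)$ for the maximal lifespan, and \emph{blowup in finite time} means that the corresponding endpoint is finite.

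The next proposition collects what we need from \cite[Theorem~1.1, Section~4, and the appendix]{GNW}. The norm $S(I)$ is the Strichartz norm defined there, an intersection of $L^\infty_t$ and $L^2_t$ Besov norms on the time interval $I$.

\begin{proposition}[\cite{GNW}]\label{P:GNW}
Fix $\alpha>0$. The following statements and their time reversals hold.
\begin{itemize}
\item[(a)] A solution with finite $S([T,\infty))$ norm scatters as $t\to\infty$. For each $\bff\in\cH$ there is a solution $\bv$, with finite $S([T,\infty))$ norm for some $T$, such that $\|\bv(t)-\bU(t)\bff\|_\cH\to0$ as $t\to\infty$.
\item[(b)] If $J(\bu)<J(\bQ)$ and $\|\nabla u\|_2^2\ge\frac34\|u\|_4^4$ at some time, then $\bu$ is global and $\|\bu\|_{S(\R)}<\infty$.
\item[(c)] Let $\bu_k$ be solutions with $\bu_k(0)$ bounded in $\cH$. Along a subsequence, there are profiles $\bff^j\in\cH$ and times $t_k^j$, with $\lim_kt^j_k\in\{0,\pm\infty\}$, such that
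\[
\bU(t_k^j)\bu_k(0)\rightharpoonup\bff^j,\qquad\sum_jJ_0(\bff^j)\le\limsup_kJ_0(\bu_k(0)),
\]
where $J_0(\bu)=\frac12\|u\|_{H^1}^2+\frac14W$, and such that the following holds. Let $\bv^j$ be the solution with $\|\bv^j(-t_k^j)-\bU(-t_k^j)\bff^j\|_\cH\to0$. If
\[
\limsup_k\|\bv^j\|_{S([-t_k^j,\infty))}<\infty\qquad\text{for every }j,
\]
then $\limsup_k\|\bu_k\|_{S([0,\infty))}<\infty$.
\end{itemize}
\end{proposition}

\section{Spectral properties of the linearized flow}\label{S:spectral}

Let $L_-=-\Delta+1-Q^2$ and $L_+=-\Delta+1-3Q^2$. On radial functions, $L_-\ge0$ with kernel spanned by $Q$, while $L_+$ has one negative eigenvalue and no kernel \cite{W85,Kwong}. Since $L_+Q=-2Q^3$, it follows that for real radial $f$,
\begin{equation}\label{Lpm}
(L_\pm f,f)\gtrsim\|f\|_{H^1}^2\qquad\text{if }(f,Q^3)=0 .
\end{equation}
For $L_-$, the same bound holds if $(f,Q)=0$.

\subsection{The linearized energy}

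For $\bg=(g,m,\phi)\in\cH$ with $g=g_1+ig_2$, we have
\begin{equation}\label{expand}
J(\bQ+\bg)=J(\bQ)+H(\bg)-\tfrac12(m,|g|^2),
\end{equation}
where
\[
H(\bg)=\tfrac12(L_+g_1,g_1)+\tfrac12(L_-g_2,g_2)+\tfrac14\|m-2Qg_1\|_2^2+\tfrac14\|\nabla\phi\|_2^2 .
\]
Let $B$ be the symmetric bilinear form with $B(\bg,\bg)=H(\bg)$. The vector $\bY_0=(iQ,0,0)$ lies in its kernel. Define
\[
\ell_1(\bg)=(g_1,Q^3),\qquad\ell_2(\bg)=(m,Q^2).
\]
The indefinite part of $H$ is the product of these two functionals.

\begin{proposition}\label{P:coercive}
If $(g_2,Q^3)=0$, then
\[
\|\bg\|_\cH^2\lesssim H(\bg)+\tfrac1{4q}\ell_1\ell_2+\min\{\ell_1^2,(g_1,Q)^2\}.
\]
\end{proposition}

\begin{proof}
Write
\[
g_1=\tfrac{\ell_1}{4q}Q+h,\qquad m-2Qg_1=\tfrac{\ell_2-2\ell_1}{4q}Q^2+\tilde m,
\]
so that $(h,Q^3)=(\tilde m,Q^2)=0$. Using $L_+Q=-2Q^3$, we find
\[
H(\bg)+\tfrac1{4q}\ell_1\ell_2=\tfrac12(L_+h,h)+\tfrac12(L_-g_2,g_2)+\tfrac14\|\tilde m\|_2^2+\tfrac1{16q}\ell_2^2+\tfrac14\|\nabla\phi\|_2^2 .
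\]
By \eqref{Lpm}, the right-hand side together with $\ell_1^2$ controls $\|\bg\|_\cH^2$. Finally, pairing the first decomposition with $Q$ gives $|\ell_1|\lesssim\|h\|_2+|(g_1,Q)|$.
\end{proof}

\subsection{The linearized flow}

The rest of this section is needed only for the special solutions. Linearizing \eqref{Z} at $\bu=e^{it}(\bQ+\bg)$ gives $\partial_t\bg=\cL\bg$, that is,
\begin{equation}\label{lin}
\begin{aligned}
\partial_tg_1&=L_-g_2,&\qquad\partial_tg_2&=-L_-g_1+Qm,\\
\partial_tm&=\alpha\Delta\phi,&\qquad\partial_t\phi&=\alpha(m-2Qg_1).
\end{aligned}
\end{equation}

\begin{proposition}\label{P:eigen}
There are $e_0\sim\kappa$ and $\bY_+\in\cH$ such that $\cL\bY_+=-e_0\bY_+$, $\ell_1(\bY_+)>0$, and $\ell_2(\bY_+)>0$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{skew}
B(\bg,\cL\bg)=0\qquad\text{whenever }\bg,\cL\bg\in\cH .
\end{equation}
Indeed, write $\cL\bg=(k_1+ik_2,k_3,k_4)$. Then $k_4\in H^1$, and
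\[
2B(\bg,\cL\bg)=-(k_2,k_1)+(k_1,k_2)+\tfrac1{2\alpha}(k_4,k_3)-\tfrac1{2\alpha}(k_3,k_4)=0 .
\]

For $e>0$, put $s=e/\alpha$ and $G_s=-\Delta(-\Delta+s^2)^{-1}$, and define
\[
\Lambda(e)=\sup\frac{2(G_sQf,Qf)}{(L_-f,f)+e^2(L_-^{-1}f,f)} .
\]
The supremum is over nonzero real radial $f\in H^1$ with $(f,Q)=0$. It is attained, because the denominator is equivalent to $\|f\|_{H^1}^2$ and $f\mapsto Qf$ is compact from $H^1$ to $L^2$. For $e\le e'$ we have $(e/e')^4\Lambda(e)\le\Lambda(e')\le\Lambda(e)$, so $\Lambda$ is continuous.

The denominator is at least $2e\|f\|_2^2$, and $G_s\le\min\{1,-s^{-2}\Delta\}$. Hence $\Lambda(e)\lesssim\min\{e^{-1},s^{-2}\}$. On the other hand, $f=\frac32Q+x\cdot\nabla Q$ satisfies $(f,Q)=0$ and $L_+f=-2Q-Q^3$, so
\[
(L_-f,f)-2\|Qf\|_2^2=(L_+f,f)=-3q<0 .
\]
Hence $\Lambda(e)>1$ when $e$ and $s$ are both below a small absolute constant. We conclude that $\Lambda(e_0)=1$ for some $e_0$ with $\max\{e_0,e_0/\alpha\}\sim1$, that is, $e_0\sim\kappa$.

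Let $g_1$ be a maximizer for $e=e_0$, and set
\[
m=2G_sQg_1,\qquad\phi=2s(-\Delta+s^2)^{-1}Qg_1 .
\]
The Euler--Lagrange equation reads $L_-g_1-Qm=\mu Q-e_0^2L_-^{-1}g_1$ for some $\mu\in\R$. Define $g_2\in H^2$ by letting $e_0g_2$ be either side of this equation. Then $L_-g_2=-e_0g_1$, and $\bY_+=(g_1+ig_2,m,\phi)$ satisfies $\cL\bY_+=-e_0\bY_+$.

By \eqref{skew}, $H(\bY_+)=0$. Subtracting a multiple of $\bY_0$ and applying Proposition~\ref{P:coercive}, with $(g_1,Q)=0$, we get $\ell_1(\bY_+)\ell_2(\bY_+)>0$. We change the sign of $\bY_+$ if necessary.
\end{proof}

Let $\bY_-=(g_1-ig_2,m,-\phi)$, so that $\cL\bY_-=e_0\bY_-$. Let $T(t)$ be the derivative at $\bQ$ of the map $\bu(0)\mapsto e^{-it}\bu(t)$. This is a group of bounded operators on $\cH$, and $T(t)\bg$ solves \eqref{lin}. By \eqref{expand} and conservation of $J$, it preserves $H$.

\begin{proposition}\label{P:splitting}
We have $T(t)\bY_+=e^{-e_0t}\bY_+$. There is a bounded projection $\Pi$ onto $\R\bY_+$ which commutes with $T(t)$ and satisfies, for each $\tau>0$,
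\[
\|T(-k\tau)(1-\Pi)\|_{\cH\to\cH}\lesssim_{\alpha,\tau}1+k,\qquad k=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\alpha$ and $\tau$.

\textbf{Step 1.} Solutions of \eqref{lin} in $C_t\cH$ are unique. Suppose $\bg(0)=0$, and let $\bh(t)=\int_0^t\bg$, with first component $h$. Then $\bh\in C^1_t\cH$ solves \eqref{lin}, and \eqref{skew} gives $H(\bh(t))=0$. Therefore $\|\bh\|_\cH\lesssim\|h\|_2$. By \eqref{lin}, $|\frac d{dt}\|h\|_2^2|\lesssim\|\bh\|_\cH\|h\|_2$, and Gronwall's inequality gives $\bh=0$. Consequently, $T(t)\bY_\pm=e^{\mp e_0t}\bY_\pm$ and $T(t)\bY_0=\bY_0$.

\textbf{Step 2.} Since $H(\bY_\pm)=0$ and $L_-g_2\neq0$,
\[
-2B(\bY_+,\bY_-)=H(\bY_+-\bY_-)\ge2(L_-g_2,g_2)>0 .
\]
Thus $\cH=\R\bY_+\oplus\R\bY_-\oplus\cH_c$, where $\cH_c=\{\bh:B(\bh,\bY_\pm)=0\}$. This splitting is invariant under $T(t)$ and defines $\Pi$. We split further $\cH_c=\R\bY_0\oplus\cH_c'$, where $\cH_c'=\{\bh\in\cH_c:(h_2,Q^3)=0\}$.

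Let $\bY=\bY_++\bY_-$, so that $H(\bY)<0$ and $\ell_1(\bY)\neq0$. Given $\bh\in\cH_c'$, choose $b$ with $\ell_1(\bh-b\bY)=0$. By Proposition~\ref{P:coercive},
\[
H(\bh)=H(\bh-b\bY)-b^2H(\bY)\gtrsim\|\bh-b\bY\|_\cH^2+b^2\gtrsim\|\bh\|_\cH^2 .
\]

\textbf{Step 3.} For $\bh\in\cH_c$, write $T(-k\tau)\bh=b_k\bY_0+\bh_k$ with $\bh_k\in\cH_c'$. Step 2 and conservation of $H$ give $\|\bh_k\|_\cH\lesssim\|\bh\|_\cH$. Since $T(-\tau)\bY_0=\bY_0$, we also get $|b_{k+1}-b_k|\lesssim\|\bh\|_\cH$. This proves the bound on $\cH_c$. On $\R\bY_-$ it is immediate.
\end{proof}

\section{Modulation analysis}\label{S:modulation}

We measure the displacement from the ground state by the gauge-invariant quantities
\[
a_1(\bu)=(|u|^2-Q^2,Q^2),\qquad a_2(\bu)=(n-Q^2,Q^2).
\]
Along a solution we write $d(t)=d(\bu(t))$, and similarly for other functionals.

\begin{proposition}[Modulation]\label{P:mod}
There are absolute constants $C_0\ge1$ and $d_*\in(0,1)$ such that the following holds. If $\bu\in\cA_\eps$ and $C_0\eps\le d\le d_*$, where $d=d(\bu)$, then
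\begin{equation}\label{mod1}
|a_1|\sim|a_2|\sim d,\qquad E(\bu)-E(\bQ)=O(d^2),\qquad W-4q=2a_2+O(d^2),
\end{equation}
and $Z-1$ has the sign of $a_2$. Moreover, along any solution of \eqref{Z},
\begin{equation}\label{mod2}
|a_1'(t)|\lesssim d(t)\quad\text{and}\quad|a_2'(t)|\lesssim\alpha\,d(t)\qquad\text{whenever }d(t)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\bu=e^{i\theta}(\bQ+\bg)$ with $\|\bg\|_\cH=d$. Minimality in $\theta$ gives $(g_2,Q^3)=(g_2,Q-\Delta Q)=0$, and the mass constraint gives $(g_1,Q)=O(d^2)$. By \eqref{expand},
\[
H(\bg)+O(d^3)=E(\bu)-E(\bQ)\le\eps^2 .
\]
In particular, $E(\bu)-E(\bQ)=O(d^2)$. Proposition~\ref{P:coercive} now yields
\[
cd^2\le\eps^2+Cd^3+\tfrac1{4q}\ell_1\ell_2 .
\]
For $C_0$ large and $d_*$ small, this implies $\ell_1\ell_2\gtrsim d^2$. Since $|\ell_1|+|\ell_2|\lesssim d$, both $|\ell_1|$ and $|\ell_2|$ are comparable to $d$. The remaining static assertions follow from
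\[
a_1=2\ell_1+O(d^2),\qquad a_2=\ell_2,\qquad\|n\|_2^2-4q=2\ell_2+O(d^2),\qquad\|\nabla\phi\|_2\le d .
\]

Finally, \eqref{Z} gives
\[
a_1'=2\int\nabla(Q^2)\cdot\Im(\bar u\nabla u)\,dx,\qquad a_2'=-\alpha\int\nabla(Q^2)\cdot\nabla\phi\,dx .
\]
Both integrals vanish at $e^{i\theta}\bQ$, and \eqref{mod2} follows.
\end{proof}

From now on we set $a=a_1$ if $\alpha\ge1$ and $a=a_2$ if $\alpha<1$. Under the hypotheses of Proposition~\ref{P:mod},
\begin{equation}\label{slow}
|a|\sim d\qquad\text{and}\qquad|a'|\lesssim\kappa\,d .
\end{equation}

\section{Virial estimates and the one-pass theorem}\label{S:virial}

\subsection{The localized virial identity}

We use two weights. Let $\chi^+$ be a smooth, concave, nondecreasing function on $[0,\infty)$ that equals $r$ on $[0,1]$ and is constant on $[2,\infty)$. Let
\[
\chi^-(r)=2-2(1+r)^{-1/2}.
\]
Given $R>0$ and a sign, put $\chi(r)=R\chi^\pm(r/R)$. With $U=ru$ and $w=\partial_r(r\phi)$, define
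\begin{align*}
P_R^\pm(\bu)&=4\pi\int_0^\infty\chi\,\bigl[\Im(\bar UU_r)-\alpha^{-1}rnw\bigr]\,dr,\\
F_R^\pm(\bu)&=4\pi\int_0^\infty2\chi'|U_r|^2-\tfrac12\chi'''|U|^2+\tfrac12\chi'(r^2n^2+w^2)-(\chi'+\tfrac\chi r)\,n|U|^2\,dr .
\end{align*}
Recall that $4\pi\int|U_r|^2dr=\|\nabla u\|_2^2$ and $4\pi\int w^2dr=\|\nabla\phi\|_2^2$. Note that $F_R^\pm$ does not involve $\alpha$.

\begin{lemma}\label{L:identity}
Along any solution of \eqref{Z} in $\cH$, we have $\frac d{dt}P_R^\pm=F_R^\pm$. Moreover,
\begin{equation}\label{Pbound}
|P_R^\pm|\lesssim R\kappa^{-1}(1+W)\ \text{ on }\cA_1,\qquad|P_R^\pm|\lesssim R\kappa^{-1}d\ \text{ if }d\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Both functionals are continuous on $\cH$. By the local theory, it suffices to prove the identity for regular solutions. On the half-line, \eqref{Z} becomes
\[
iU_t+U_{rr}+nU=0,\qquad(rn)_t=\alpha w_r,\qquad w_t=\alpha\bigl(rn-r^{-1}|U|^2\bigr)_r .
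\]
Hence
\begin{align*}
\partial_t\Im(\bar UU_r)&=\bigl(\tfrac12(|U|^2)_{rr}-2|U_r|^2\bigr)_r+n_r|U|^2,\\
-\alpha^{-1}\partial_t(rnw)&=-\tfrac12(r^2n^2+w^2)_r+n(|U|^2)_r-r^{-1}n|U|^2 .
\end{align*}
We add these, multiply by $\chi$, and integrate by parts. There are no boundary terms, since $\chi(0)=U(0)=0$.

By Cauchy--Schwarz, $|P_R^\pm|\lesssim R(\|u\|_2\|\nabla u\|_2+\alpha^{-1}\|n\|_2\|\nabla\phi\|_2)$. The first bound in \eqref{Pbound} then follows from \eqref{apriori}. The second follows in the same way, since both terms of $P_R^\pm$ vanish at $e^{i\theta}\bQ$.
\end{proof}

For the untruncated weight $\chi=r$, the functional $F_R^\pm$ becomes
\begin{equation}\label{F}
F=2\|\nabla u\|_2^2+\tfrac12W-2(n,|u|^2)=4E-\tfrac12W,
\end{equation}
which is the virial functional of \cite{GNW}.

We next estimate the effect of the truncation. Part (a) below is an estimate of Ogawa--Tsutsumi type \cite{OT,Merle}. In part (b), the device of absorbing $\sqrt{\chi'}$ into the solution is taken from \cite{NS}. Our weight has a more slowly decaying derivative, in order to control the term $\frac\chi rn|U|^2$. Set $\zeta=(1+r/R)^{-3/4}$ and
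\[
\cN_R(\bu)=2\|\nabla(\zeta u)\|_2^2+\tfrac12\|\zeta n\|_2^2+2\pi\int_0^\infty\zeta^2w^2\,dr .
\]

\begin{lemma}\label{L:errors}
Suppose $M(\bu)=M(\bQ)$, and let $R,\gamma>0$. Then
\begin{itemize}
\item[(a)] $F_R^+\le4E-(\tfrac12-\gamma)W+C(R^{-2}+\gamma^{-2}R^{-4})$,
\item[(b)] $F_R^-\ge(1-\sqrt Z-CR^{-1/2})\,\cN_R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\vartheta=1-\chi'$ is nondecreasing and vanishes on $[0,R]$, and $0\le1-\chi/r\le\vartheta\le1$. Let $D^2=\int\vartheta|U_r|^2dr$. Then
\[
F_R^+-F\le-8\pi D^2+CR^{-2}+2\int\vartheta|n||u|^2\,dx .
\]
The last term is at most $\gamma\|n\|_2^2+\gamma^{-1}\int\vartheta|u|^4dx$. By the monotonicity of $\vartheta$,
\[
\vartheta(r)|U(r)|^2\le2\int_r^\infty\vartheta|U||U_r|\,dr'\lesssim D .
\]
Hence $\int\vartheta|u|^4dx=4\pi\int\vartheta r^{-2}|U|^4dr\lesssim R^{-2}D$. Young's inequality and \eqref{F} give (a).

(b) Here $\chi'=\zeta^2$. With $V=\zeta U$, an integration by parts gives
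\[
\int2\chi'|U_r|^2-\tfrac12\chi'''|U|^2\,dr=\int2|V_r|^2+(\log\zeta)''|V|^2\,dr\ge2\int|V_r|^2\,dr .
\]
Therefore
\[
F_R^-\ge\cN_R-2(\zeta n,|\zeta u|^2)-(\zeta n,\omega|u|^2),\qquad\omega=\zeta+\frac\chi{r\zeta}-2\zeta^2 .
\]
Applying \eqref{coupling} to $(\zeta u,\zeta n)$, we have $2(\zeta n,|\zeta u|^2)\le\sqrt Z\,\cN_R$.

The function $\omega$ is a fixed smooth function of $s=r/R\in[0,\infty)$ which vanishes at $s=0$. Since $\chi/r\le2(1+s)^{-1}$, we get $|\omega|\lesssim s(1+s)^{-5/4}$, and hence $\omega^2/(r\zeta^2)\lesssim R^{-1}$. Using $|V(r)|^2\le r\int|V_r|^2$, we obtain
\[
\|\omega|u|^2\|_2^2=4\pi\int\frac{\omega^2}{r\zeta^2}\,\frac{|V|^2}r\,|U|^2\,dr\lesssim R^{-1}\|\nabla(\zeta u)\|_2^2 .
\]
Thus $|(\zeta n,\omega|u|^2)|\lesssim R^{-1/2}\cN_R$, which proves (b).
\end{proof}

\subsection{Monotonicity}

Near the ground state, the truncation errors must be small compared with $d$. As in \cite{DM,DR} and \cite[Section~5]{CM}, we obtain this from the fact that the truncated functional vanishes exactly on the standing wave.

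\begin{proposition}\label{P:monotone}
There are absolute constants $d_0\in(0,d_*]$, $\eps_0\in(0,1)$, $R_0\ge1$, and $c>0$ with the following property. Let $\eps\in[0,\eps_0]$ and $\bu\in\cA_\eps$, and suppose that $d=d(\bu)$ is positive and at least $C_0\eps$. Then $Z\neq1$, and:
\begin{itemize}
\item[(a)] if $Z>1$, then $F_{R_0}^+\le-c\min\{d,1\}$;
\item[(b)] if $Z<1$, then $F_{R_0}^-\ge cd$ when $d\le d_0$, and $F_{R_0}^-\ge c\,\cN_{R_0}$ when $d\ge d_0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: near the ground state.} For $R\ge1$, the functionals $F_R^\pm$ and $F$ are gauge-invariant polynomials of degree three on $\cH$, with bounds independent of $R$. Applying Lemma~\ref{L:identity} to $e^{it}\bQ$ shows that $F_R^\pm(\bQ)=0=F(\bQ)$. As $R\to\infty$, we have $\chi',\chi/r\to1$ boundedly and pointwise, and $\chi'''\to0$ uniformly. By dominated convergence, the derivative of $F_R^\pm$ at $\bQ$ converges to that of $F$ in the norm of $\cH^*$. Using \eqref{F} and \eqref{mod1}, we obtain
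\[
F_R^\pm(\bu)=-a_2(\bu)+O(d^2)+o_{R\to\infty}(1)\,d\qquad\text{for }C_0\eps\le d\le d_* .
\]
By Proposition~\ref{P:mod}, we can fix $d_0$ so that all the assertions hold when $d\le d_0$, for every sufficiently large $R$.

\textbf{Step 2: away from the ground state.} Let $d\ge d_0$. If $\eps_0$ is small, Lemma~\ref{L:var} gives $|Z-1|\ge\eta$ for an absolute $\eta>0$.

If $Z\le1-\eta$, then Lemma~\ref{L:errors}(b) gives $F_R^-\gtrsim\cN_R$ for large $R$.

If $Z\ge1+\eta$, then $W\ge4q(1+\eta)^2$, while $4E\le2q+4\eps_0^2$. For $\eps_0$ and $\gamma$ small depending on $\eta$, we have $4E-(\frac12-\gamma)W\le-q\eta$. Lemma~\ref{L:errors}(a) then gives $F_R^+\le-\frac12q\eta$ for large $R$.
\end{proof}

We write $P^\pm=P^\pm_{R_0}$ and $\cN=\cN_{R_0}$. Consider a solution in $\cA_\eps$, with $\eps\le\eps_0$, on an interval $[s_1,s_2]$ where $d>0$ and $d\ge C_0\eps$. By continuity, the sign of $Z-1$ is constant there, so one of $P^\pm$ is monotone. If in addition $d(s_1),d(s_2)\le d_0$, then Proposition~\ref{P:monotone} and \eqref{Pbound} give the virial estimate
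\begin{equation}\label{virial}
\int_{\{t\in[s_1,s_2]\,:\,d(t)\le d_0\}}d(t)\,dt\lesssim\kappa^{-1}\bigl[d(s_1)+d(s_2)\bigr].
\end{equation}

\begin{proposition}[Uniform one-pass theorem]\label{P:onepass}
There is an absolute constant $C_1\ge1$ such that the following holds with $d_1=d_0/(2C_1)$. Let $\alpha>0$ and $\eps\in[0,\eps_0]$, and let $\bu$ be a solution in $\cA_\eps$ on $[t_1,t_2]$. If
\[
\mu:=\max\{d(t_1),d(t_2),C_0\eps\}\le d_1,
\]
then $d(t)\le C_1\mu$ for all $t\in[t_1,t_2]$.
\end{proposition}

\begin{proof}
If $\mu=0$, then $\bu$ is a standing wave. Otherwise, let $(s_1,s_2)$ be a component of $\{t\in(t_1,t_2):d(t)>\mu\}$, so that $d(s_1)=d(s_2)=\mu$. Suppose that $t\in[s_1,s_2]$ and $d\le d_0$ on $[s_1,t]$. By \eqref{slow} and \eqref{virial},
\[
d(t)\lesssim|a(t)|\lesssim|a(s_1)|+\kappa\int_{s_1}^td(s)\,ds\lesssim\mu .
\]
The powers of $\kappa$ have cancelled, so $d(t)\le C_1\mu$ with $C_1$ absolute. Since $C_1\mu\le d_0/2$, a continuity argument extends this bound to all of $[s_1,s_2]$.
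\end{proof}

We decrease $\eps_0$ so that $C_0\eps_0<d_1$ and $\eps_0^2<J(\bQ)$. We say that a solution in $\cA_{\eps_0}$ \emph{escapes} (forward in time) if $d(t)>d_1$ for all $t$ close to $T_+$. Otherwise we call it \emph{trapped}. For an escaping solution, Proposition~\ref{P:monotone} shows that either $Z(t)<1$ for all $t$ close to $T_+$, or $Z(t)>1$ for all such $t$.

\section{Escaping solutions scatter or blow up}\label{S:away}

\subsection{Scattering when $Z<1$}

\begin{proposition}\label{P:scatter}
If $\bu$ escapes and $Z(t)<1$ for $t$ close to $T_+$, then $T_+=\infty$ and $\bu$ scatters as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{apriori}, the solution is bounded near $T_+$, so $T_+=\infty$. For large $t$ we have $d(t)>d_1$ and $\cN(t)\lesssim1$, so Proposition~\ref{P:monotone} gives $\frac d{dt}P^-\gtrsim\cN$. Since $P^-$ is bounded, there are times $t_k\to\infty$ with $\cN(t_k)\to0$. Then $\bu(t_k)\rightharpoonup0$ in $\cH$, and so $u(t_k)\to0$ in $L^4$. Consequently,
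\[
J_0(\bu(t_k))\to J(\bu)<2J(\bQ).
\]

Apply Proposition~\ref{P:GNW}(c) to $\bu_k=\bu(t_k+\cdot)$. Because $\bu_k(0)\rightharpoonup0$, every nonzero profile has $|t_k^j|\to\infty$. Free Schr\"odinger waves decay in $L^4$, so the first component of $\bv^j(-t_k^j)$ tends to zero in $L^4$. Hence $J(\bv^j)=J_0(\bff^j)$. For the same reason, $\bv^j$ satisfies the second hypothesis of Proposition~\ref{P:GNW}(b) at time $-t_k^j$ for large $k$. (If the first component of $\bff^j$ is zero, so is that of $\bv^j$, by conservation of mass.) Since $\sum_jJ_0(\bff^j)<2J(\bQ)$, we conclude that $\|\bv^j\|_{S(\R)}<\infty$ for all $j$, with at most one exception $j_0$.

If there is no exception, or if $t_k^{j_0}\to-\infty$, then parts (a) and (c) of Proposition~\ref{P:GNW} give $\|\bu\|_{S([t_k,\infty))}<\infty$ for large $k$. If $t_k^{j_0}\to+\infty$, their time reversals show that $\|\bu\|_{S([t_1,t_k])}$ is bounded in $k$, and hence $\|\bu\|_{S([t_1,\infty))}<\infty$. In either case $\bu$ scatters.
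\end{proof}

\subsection{Blowup when $Z>1$}

Because of the wave momentum, the virial inequality at one radius gives only exponential growth. Liu \cite{Liu} overcame this for negative energy by letting the radius shrink. We use the same idea in the form of an a priori bound.

\begin{lemma}\label{L:apriori}
Any solution in $\cA_1$ that exists on $[t-2,t+2]$ satisfies
\[
\int_{t-1}^{t+1}W(t')\,dt'\lesssim_\alpha1 .
\]
\end{lemma}

\begin{proof}
For $R\le1$, Lemma~\ref{L:errors}(a) with $\gamma=\frac14$ gives
\[
1+W\le-4\tfrac d{dt}P_R^++CR^{-4}.
\]
Let $I(s)=\int_{t-s}^{t+s}(1+W)\,dt'$, and let $1\le s<s'\le2$. We integrate against the piecewise linear cutoff that equals $1$ on $[t-s,t+s]$ and vanishes outside $[t-s',t+s']$. By \eqref{Pbound},
\[
I(s)\le\frac{CR}{\kappa(s'-s)}I(s')+CR^{-4}.
\]
Taking $R$ to be a small multiple of $\kappa(s'-s)$, we get
\[
I(s)\le2^{-5}I(s')+C_\alpha(s'-s)^{-4}.
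\]
Iterating along $s_j=2-2^{-j}$ gives $I(1)\le2^{-5j}I(2)+32C_\alpha$ for every $j$. As $I(2)$ is finite, the lemma follows.
\end{proof}

\begin{proposition}\label{P:blowup}
If $\bu$ escapes and $Z(t)>1$ for $t$ close to $T_+$, then $T_+<\infty$.
\end{proposition}

\begin{proof}
Suppose $T_+=\infty$. Proposition~\ref{P:monotone} gives $\frac d{dt}P^+\le-cd_1$ for large $t$, so $P^+(t)\to-\infty$. But \eqref{Pbound} and Lemma~\ref{L:apriori} show that $\int_{t-1}^{t+1}|P^+|\,dt'$ stays bounded as $t\to\infty$. This is a contradiction.
\end{proof}

\section{Trapped threshold solutions converge to the ground state}\label{S:trapped}

\begin{lemma}\label{L:trapped}
Let $\eps\in[0,\eps_0]$. A trapped solution in $\cA_\eps$ is forward global and satisfies $\limsup_{t\to\infty}d(t)\le C_0C_1\eps$.
\end{lemma}

\begin{proof}
There are times tending to $T_+$ at which $d\le d_1$. By Proposition~\ref{P:onepass}, $d(t)\le d_0$ for $t$ close to $T_+$, so $T_+=\infty$.

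If $\liminf_{t\to\infty}d(t)>C_0\eps$, then Proposition~\ref{P:monotone} would force one of $P^\pm$ to be unbounded, contrary to \eqref{Pbound}. Hence $\liminf_{t\to\infty}d(t)\le C_0\eps<d_1$. We conclude by applying Proposition~\ref{P:onepass} between consecutive terms of a sequence of times realizing the limit inferior.
\end{proof}

\begin{proposition}\label{P:exp}
Let $\bu$ be a trapped solution in $\cA_0$ with $d(t_0)\le d_1$. Then there is $\theta_0\in\R$ such that
\[
\|\bu(t)-e^{i(t+\theta_0)}\bQ\|_\cH\lesssim\kappa^{-1}e^{-c\kappa(t-t_0)}\qquad\text{for all }t\ge t_0,
\]
with absolute constants.
\end{proposition}

\begin{proof}
We may assume that $\bu$ is not a standing wave, so that $d>0$. By Lemma~\ref{L:trapped} and Proposition~\ref{P:onepass}, $d(t)\to0$ and $d\le d_0$ on $[t_0,\infty)$. Letting $s_2\to\infty$ in \eqref{virial}, we find
\[
I(t):=\int_t^\infty d(s)\,ds\lesssim\kappa^{-1}d(t)=-\kappa^{-1}I'(t).
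\]
Hence $I(t)\lesssim\kappa^{-1}e^{-c\kappa(t-t_0)}$. By \eqref{slow}, $d(t)\lesssim|a(t)|\lesssim\kappa I(t)$.

It remains to fix the phase. Let $z(t)=e^{-it}\int u(t)Q\,dx$. The equations for $u$ and $Q$ give
\[
z'(t)=ie^{-it}\int(n-Q^2)\,uQ\,dx=O(d(t)).
\]
Thus $z(t)=z_\infty+O(I(t))$ for some $z_\infty\in\mathbb C$. If $\theta(t)$ attains the minimum defining $d(t)$, then also $z(t)=qe^{i(\theta(t)-t)}+O(d(t))$. Therefore $z_\infty=qe^{i\theta_0}$ for some $\theta_0$, and $|e^{i\theta(t)}-e^{i(t+\theta_0)}|\lesssim I(t)$.
\end{proof}

\section{Construction and uniqueness of the special solutions}\label{S:special}

In this section $\alpha$ is fixed, and constants may depend on it. We apply the classical Lyapunov--Perron method to a time-$\tau$ map. In this way, the loss of derivatives in \eqref{Z} is handled entirely by the local theory.

Fix $\tau>0$ such that all data near $\bQ$ give solutions on $[0,\tau]$. For small $\bw\in\cH$, let $\Psi(\bw)=e^{-i\tau}\bu(\tau)-\bQ$, where $\bu(0)=\bQ+\bw$. Put $A=T(\tau)$ and $\lambda=e^{-e_0\tau}$. Since the flow map is smooth, $\Psi(\bw)=A\bw+\bR(\bw)$, with $\bR(0)=0$ and
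\begin{equation}\label{Rbound}
\|\bR(\bw)-\bR(\bw')\|_\cH\lesssim(\|\bw\|_\cH+\|\bw'\|_\cH)\|\bw-\bw'\|_\cH .
\end{equation}
An \emph{orbit} is a sequence $(\bw_k)_{k\ge0}$ with $\bw_{k+1}=\Psi(\bw_k)$. For $\rho\in(\lambda,1)$ we use the norm $\|(\bw_k)\|_\rho=\sup_k\rho^{-k}\|\bw_k\|_\cH$.

\begin{lemma}\label{L:perron}
\begin{itemize}
\item[(a)] For each $\rho\in(\lambda,1)$ there is $r_\rho>0$ such that an orbit with $\|(\bw_k)\|_\rho\le r_\rho$ is determined by $\Pi\bw_0$.
\item[(b)] For each small $s\in\R$ there is an orbit with $\bw_k=\lambda^k(s\bY_++O(s^2))$, uniformly in $k$.
\end{itemize}
\end{lemma}

\begin{proof}
A sequence with small $\|\cdot\|_\rho$ norm is an orbit with $\Pi\bw_0=s\bY_+$ if and only if
\begin{equation}\label{LP}
\bw_k=\lambda^ks\bY_++\sum_{j=0}^{k-1}\lambda^{k-1-j}\,\Pi\bR(\bw_j)-\sum_{j=k}^\infty A^{k-1-j}(1-\Pi)\bR(\bw_j).
\end{equation}
To see this, solve for $\Pi\bw_k$ forward from the index $0$, and for $(1-\Pi)\bw_k$ backward from an index $l\to\infty$. The term $A^{k-l}(1-\Pi)\bw_l$ tends to zero by Proposition~\ref{P:splitting}. The converse follows by substitution.

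We have
\[
\sum_{j<k}\lambda^{k-1-j}\rho^{2j}\lesssim_\rho\rho^k\qquad\text{and}\qquad\sum_{j\ge k}(2+j-k)\rho^{2j}\lesssim_\rho\rho^{2k}.
\]
By \eqref{Rbound}, the right-hand side of \eqref{LP} is therefore $\frac12$-Lipschitz on a ball of radius $r_\rho$ for $\|\cdot\|_\rho$. This proves (a). For small $s$ it also maps this ball to itself, and we obtain a fixed point of norm $O(|s|)$. If we take $\rho=\lambda^{2/3}$, then $\rho^2<\lambda$, and both sums in \eqref{LP} are $O(s^2\lambda^k)$. This proves (b).
\end{proof}

Fix a small $s_0>0$. We define $\bQ^\pm$ to be the solution of \eqref{Z} with data $\bQ+\bw_0$, where $(\bw_k)$ is the orbit of Lemma~\ref{L:perron}(b) with $s=\pm s_0$. By gauge invariance and Lipschitz dependence on the data, $\bQ^\pm$ is forward global, and
\begin{equation}\label{Qpm}
e^{-ik\tau}\bQ^\pm(k\tau)=\bQ+\lambda^k\bigl(\pm s_0\bY_++O(s_0^2)\bigr),\qquad\|\bQ^\pm(t)-e^{it}\bQ\|_\cH\lesssim e^{-e_0t}.
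\end{equation}

\begin{proposition}\label{P:unique}
Suppose that a solution satisfies $\|\bu(t)-e^{it}\bQ\|_\cH\lesssim e^{-ct}$ for some $c>0$ and all large $t$. Then either $\bu=e^{it}\bQ$, or $\bu(t)=e^{-it_0}\bQ^\pm(t+t_0)$ for some sign and some $t_0\in\R$.
\end{proposition}

\begin{proof}
Assume that $\bu\neq e^{it}\bQ$, and choose $\rho\in(\lambda,1)$ with $\rho\ge e^{-c\tau}$. Let $\bw(t)=e^{-it}\bu(t)-\bQ$, and define $s(t)$ by $\Pi\bw(t)=s(t)\bY_+$. For every large real $t$, the sequence $(\bw(t+k\tau))_{k\ge0}$ is an orbit with $\|\cdot\|_\rho$ norm at most $r_\rho$. It is not the zero orbit, so $s(t)\neq0$ by Lemma~\ref{L:perron}(a). Since $s$ is continuous and tends to zero, it has a fixed sign for large $t$, and it takes all sufficiently small values of that sign.

The same reasoning applies to $\bQ^\pm$, for which the sign is $\pm$ by \eqref{Qpm}. For the matching sign, we can thus find large times $t_1,t_2$ at which $e^{-it_1}\bu(t_1)-\bQ$ and $e^{-it_2}\bQ^\pm(t_2)-\bQ$ have the same projection under $\Pi$. By Lemma~\ref{L:perron}(a), they are equal. The result follows with $t_0=t_2-t_1$.
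\end{proof}

\section{Proof of the main results}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
An escaping solution satisfies i) or ii), by Propositions~\ref{P:scatter} and~\ref{P:blowup}. A trapped solution satisfies iii) with $C=C_0C_1$, by Lemma~\ref{L:trapped}. None of $\eps_0$, $C_0$, $C_1$ depends on $\alpha$. Scattering forces $\|u(t)\|_4\to0$, so the alternatives are mutually exclusive when $\eps_0$ is small. Time reversal gives the backward statement.
\end{proof}

For the threshold results, note that a solution in $\cA_0$ other than a standing wave has $d(t)>0$ at all times. By Lemma~\ref{L:var}(b), the quantities $X-1$ and $Z-1$ then keep a common nonzero sign throughout its lifespan.

\begin{proof}[Proof of Theorem~\ref{T:special}]
The exponential bound is \eqref{Qpm}. Letting $t\to\infty$ shows that $\bQ^\pm$ has the mass and energy of $\bQ$. Again by \eqref{Qpm},
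\[
\|n^\pm(0)\|_2^2-4q=\pm2s_0\ell_2(\bY_+)+O(s_0^2),
\]
and $\ell_2(\bY_+)>0$. Hence $X,Z>1$ along $\bQ^+$ and $X,Z<1$ along $\bQ^-$.

If $\bQ^\pm$ were trapped backward in time, then Lemma~\ref{L:trapped} would give $d(t)\to0$ as $t\to-\infty$, in addition to $t\to+\infty$. Proposition~\ref{P:onepass} would then force $d\equiv0$, which is false. So $\bQ^\pm$ escapes backward in time. By the time reversals of Propositions~\ref{P:scatter} and~\ref{P:blowup}, $\bQ^-$ is global and scatters as $t\to-\infty$, while $\bQ^+$ has $T_->-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Part ii) follows from Lemma~\ref{L:var}(b). In case i) we have $Z<1$ at all times, and in case iii) we have $Z>1$. If $\bu$ escapes in both time directions, then Propositions~\ref{P:scatter} and~\ref{P:blowup} give scattering in case i) and finite-time blowup in case iii), in both directions. Otherwise, after a time reversal, $\bu$ is trapped forward in time. By Propositions~\ref{P:exp} and~\ref{P:unique}, it is one of $\bQ^\pm$ up to symmetries, and the sign of $Z-1$ determines which.
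\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:limit}]
We may assume $\alpha_k\ge1$. Each special solution escapes backward in time and converges forward in time. We can therefore translate it to a solution $\bu_k$ with $d(\bu_k(0))=d_1$. After a phase rotation, Proposition~\ref{P:exp} gives
\begin{equation}\label{unif}
\|\bu_k(t)-e^{it}\bQ\|_\cH\lesssim e^{-ct}\qquad\text{for }t\ge0,\text{ uniformly in }k .
\end{equation}
Thus $u_k$ is bounded in $L^\infty_tH^1$, and $\partial_tu_k$ is bounded in $L^\infty_tH^{-1}$. Along a subsequence, $u_k\to u$ locally uniformly in time, both in $L^4$ and in the weak topology of $H^1$.

Since $n_k-|u_k|^2=\alpha_k^{-1}\partial_t\phi_k\to0$ in the sense of distributions, we have $n_k\rightharpoonup|u|^2$ weak-$*$ in $L^\infty_tL^2$. Hence $u\in L^\infty_tH^1$ is a weak solution of $i\partial_tu+\Delta u+|u|^2u=0$. By uniqueness \cite[Chapter~4]{Caz}, it is the strong solution, and it conserves the mass and the energy $E_0(u)=\frac12\|\nabla u\|_2^2-\frac14\|u\|_4^4$. By \eqref{unif}, $\|u(t)-e^{it}Q\|_{H^1}\to0$, so $u$ has the mass and energy of $Q$.

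At all times we therefore have $\|u_k\|_2=\|u\|_2$ and
\[
E_0(u_k)+\tfrac14\|n_k-|u_k|^2\|_2^2+\tfrac14\|\nabla\phi_k\|_2^2=E(\bQ)=E_0(u).
\]
By weak lower semicontinuity, $\bu_k(t_k)\to(u,|u|^2,0)(t)$ in $\cH$ whenever $t_k\to t$. Together with \eqref{unif}, this gives uniform convergence on $[0,\infty)$.

The limit has $d=d_1$ at $t=0$, so it is not a standing wave. It also satisfies $\pm(\|\nabla u\|_2-\|\nabla Q\|_2)\ge0$. It is a radial threshold solution of the cubic NLS that neither scatters nor blows up forward in time. By the classification in \cite{DR}, it equals $Q^\pm$ up to symmetries.
\end{proof}

\end{document}
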